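\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bW}{\mathbf W}
\newcommand{\one}{\mathbf 1}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\tp}{\theta_{\rm priv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Efficient Support Recovery under Differential Privacy:\\ Adaptive Algorithms and Computational Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how strong a sparse regression signal must be for an efficient $(\epsilon,\delta)$-differentially private procedure to find its support. Gu and Cai (2026) obtained a minimax rate with three phases in $\delta$ and left open whether it can be attained efficiently. We show that it cannot under the planted clique conjecture, and we identify the missing term. Up to logarithms it equals $\sigma n^{-3/4}\sqrt{\min\{s,\log(\epsilon/\delta)\}/\epsilon}$. The lower bound holds at constant success probability and already for independent designs. For designs with known covariance, we match it with a sparsity-adaptive procedure that runs in expected polynomial time on every dataset and allows $\delta=0$. For unknown covariance, a second procedure needs no incoherence condition and improves the signal requirement of Saturated LASSO by a polynomial factor in a range of small $\delta$. Both rest on a release mechanism that asks for a short list of plausible supports in place of a single stable one. The two upper bounds are unconditional.
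\end{abstract}

\section{Introduction}

Variables are often selected from records that cannot be made public, and the selected set may then disclose information about the individuals concerned. Differential privacy limits this disclosure at the price of a stronger signal. A usable procedure must also run in polynomial time. This paper shows that the two requirements interact: together they cost more than privacy alone, by an amount that can be determined.

\subsection{Private support recovery and its known limits}

Let $\bZ$ consist of $n$ independent observations from
\[
Y=X^\top\theta^*+\varepsilon ,
\]
where $X\in\mathbb R^d$ is centered with covariance $\Sigma$, and $\varepsilon$ is centered, $\sigma$-sub-Gaussian and independent of $X$. The support $S$ of $\theta^*$ has size $s\le d/3$, and $|\theta_j^*|\ge\theta_{\min}$ on $S$. A selector $\mathcal M$ returns a subset of $[d]$ or the symbol $\perp$. It is $(\epsilon,\delta)$-differentially private (DP) if
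\[
\PP(\mathcal M(\bZ)\in E)\le e^\epsilon\,\PP(\mathcal M(\bZ')\in E)+\delta
\]
for all events $E$ and all datasets that differ in one record. We call it \emph{efficient} if, on every dataset, its expected running time is polynomial in $n$ and $d$. Arithmetic operations and draws from standard distributions have unit cost.

Throughout, $0<\epsilon\le1$ and $0\le\delta\le\epsilon/16$. Put $\ell=\log(\epsilon/\delta)$, with $\ell=\infty$ if $\delta=0$, and
\begin{equation}\label{eq:rates}
\tau=\sqrt{\frac{\log d}{n}},\qquad h(r)=r\log\frac{2ed}{r},\qquad
\eta_r=\frac{\min\{h(r),\ell\}}{n\epsilon},\qquad
\tp(s)=\max_{1\le r\le s}\frac{\eta_r}{\sqrt r}.
\end{equation}
Gu and Cai \cite[Theorem 8]{GC} proved that $\theta_{\min}\gtrsim\sigma\{\tau+\tp(s)\}$ is necessary. They write $\log\{\binom sr\binom{d-s}r\}$ in place of $h(r)$, which has the same order. As $\delta$ decreases, $\tp(s)$ passes through a moderate, a transition and an effectively pure phase. They attained all three in exponential time for independent Gaussian design and known $s$.

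Their efficient procedure, Saturated LASSO, requires $\theta_{\min}\gtrsim\tau+\sqrt{\log n}\,\ell/(n\epsilon)$ under an incoherence condition \cite[Theorem 7]{GC}. This is nearly sharp in the moderate phase. It loses up to a factor of about $\sqrt s$ on entering the pure phase, and it is void at $\delta=0$. They left open whether an efficient procedure attains all three orders under dependent designs.

\subsection{Main contributions}

\begin{enumerate}[label=(\alph*)]
\item \textbf{An efficient adaptive procedure for every $\delta\ge0$.} For Gaussian designs with any known covariance, it suffices that $\theta_{\min}$ exceed, in normalized units, a constant multiple of
\begin{equation}\label{eq:main}
\tau+\min\Big\{\tp(s)\sqrt{\log(e/\epsilon)},\ \eta_s\Big\}+\sqrt{\eta_s\tau}
\end{equation}
(Theorem~\ref{thm:known}). Sub-Gaussian designs cost one more logarithm. The last term is the geometric mean of the statistical rate $\tau$ and the rate $\eta_s$ of a stability test.

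\item \textbf{Unknown covariance without incoherence.} On a class containing the regular class of \cite{GC}, a second adaptive procedure covers every $\delta\le\epsilon/d$, including $\delta=0$ (Theorem~\ref{thm:unknown}). If $n\ge s^t\log d$ for an even $t\ge4$, it attains the three orders within a factor $(n\epsilon)^{1/t}\sqrt{\log n}$.

\item \textbf{A matching computational lower bound.} Under planted clique hardness, the term $\sqrt{\eta_s\tau}$ is necessary for efficient selectors, up to $n^{o(1)}$ (Theorem~\ref{thm:hard}). This answers the question of \cite{GC} in the negative, both in their Gaussian model and in their regular class. In polynomial scaling, the minimax rate is out of reach exactly when $n^{-1/2}\ll\epsilon\ll\min\{s,\ell\}\,n^{-1/2}$ (Corollary~\ref{cor:phase}).
\end{enumerate}

For example, take $s=\ell=n^{1/4}$, $\epsilon=n^{-3/8}$ and $d=n^2$, which meets the sample-size conditions of Saturated LASSO. Up to factors $n^{o(1)}$, the bounds on $\theta_{\min}$ are as follows.
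\begin{center}
\begin{tabular}{ll}
\hline
Necessary for all selectors \cite{GC} & $n^{-16/32}$\\
Necessary for efficient selectors (Theorem~\ref{thm:hard}, ordinary planted clique) & $n^{-14/32}$\\
Sufficient, known covariance (Theorem~\ref{thm:known}) & $n^{-14/32}$\\
Sufficient, unknown covariance (Theorem~\ref{thm:unknown}, $t=4$) & $n^{-13/32}$\\
Sufficient for Saturated LASSO \cite{GC} & $n^{-12/32}$\\
\hline
\end{tabular}
\end{center}

\subsection{Related work}

The closest work is \cite{GC}. It builds on propose-test-release (PTR) \cite{DL} and on the LASSO stability tests of Thakurta and Smith \cite{TS}. Pure-DP subset selection is studied in \cite{RWT,PBM}, where the methods with worst-case privacy use exhaustive search or integer programming.

Georgiev and Hopkins \cite{GH} derived computational barriers for private sparse mean estimation from the robustness of private algorithms. Their argument needs an exponentially small failure probability. Chen, Ding, Majid and McKelvie \cite{CDMM} found a computational term with the same dependence $\epsilon^{-1/2}n^{-3/4}$ in dense Bayesian estimation. Their low-degree lower bound is also tight only at exponentially small failure probability, and they list constant failure probability and approximate DP as open for their problem. Our lower bound covers both cases for support recovery. It combines the packing argument \cite{HT} with the Gaussianization of Ma and Wu \cite{MW} and a simplified form of the rotations of Brennan and Bresler \cite{BB}. Turning an accurate private algorithm into a distinguisher goes back to \cite{DNRRV}.

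Our scores are convex relaxations of the distance to a well-behaved dataset, following Hopkins, Kamath, Majid and Narayanan \cite{HKMN}; see also \cite{AUZ}. Moment certificates come from robust estimation \cite{BDLS,HL,KSS}. The release rule is a truncated exponential mechanism \cite{MT}, related to the choosing mechanism of \cite{BNS}. The new ingredients of the upper bounds are the shattering bound of Lemma~\ref{lem:count} and the use of such bounds to sample this mechanism efficiently.

\subsection*{Organization}
Section~\ref{sec:list} presents the release mechanism. Section~\ref{sec:upper} constructs the two procedures and states their guarantees. Section~\ref{sec:lower} gives the computational limit, and Section~\ref{sec:disc} lists what remains open. All proofs are in the supplementary material that follows.

\subsection*{Notations}
$D_H$ is the Hamming distance between datasets. A \emph{pattern} is a vector $b\in\{-1,0,1\}^d$, and $|b|$ is the size of its support. We set $h(0)=0$, so that $\sum_{i\le r}\binom{2d}i\le e^{h(r)}$ for $0\le r\le d$. We fix a confidence exponent $c\ge1$, on which constants and the degrees of running times may depend.

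\section{List PTR for nearly stable selectors}\label{sec:list}

PTR needs the selected support to survive about $\ell/\epsilon$ record replacements. At the minimax signal strength it does not survive that many when $\delta$ is small. We ask instead that few supports become plausible after $k$ replacements. Level $k$ is visited with exponentially small probability, so an exponential amount of work can be spent there.

Assume $\ell\ge\log d$. Let $\mathcal A$ be the set of patterns with $|b|$ in a public subset of $[d]$. Put
\[
\alpha=d^{-c}/12,\quad K_0=\lceil16\log(1/\alpha)/\epsilon\rceil,\quad K=K_0+\lceil3\ell/\epsilon\rceil,\quad k_r=C_1n\eta_r,
\]
where $C_1$ is a sufficiently large constant depending only on $c$.

\begin{definition}[List certificate]\label{def:cert}
A score $F(\bZ,b)\ge0$, $b\in\mathcal A$, is a list certificate if the following hold on all datasets.
\begin{enumerate}[label=(\roman*),nosep]
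\item $|F(\bZ,b)-F(\bZ',b)|\le D_H(\bZ,\bZ')$, and a deterministic polynomial-time algorithm returns $\widetilde F$ with $|\widetilde F-F|\le1/2$.
\item At most one $b$ has $F(\bZ,b)\le k_1$.
\item For $1\le r\le a\le d$, one can compute in time $\mathrm{poly}(n,d)\,e^{h(r-1)}$ a set of at most $e^{h(r-1)}$ patterns that contains every $b\in\mathcal A$ with $|b|=a$ and $F(\bZ,b)\le k_r$.
\end{enumerate}
\end{definition}

\begin{algo}[List PTR]\label{alg}
Let $\mathcal L_k(\bZ)=\{b\in\mathcal A:\widetilde F(\bZ,b)\le2k+1/2\}$. Repeat the following round until it stops. Toss a fair coin.
\begin{itemize}[nosep]
\item On heads, stop and return $\perp$ with probability $\alpha$.
\item On tails, draw $k\ge0$ with probability $(1-e^{-\epsilon/4})e^{-\epsilon k/4}$. If $k\le K$, compute $\mathcal L_k(\bZ)$ and select at most one member, each with probability $e^{-\epsilon k/4}$. If one is selected, stop and return its support.
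\end{itemize}
\end{algo}

\begin{theorem}[Guarantees of List PTR]\label{thm:list}
If $F$ is a list certificate, then Algorithm~\ref{alg} is well defined, efficient and $(\epsilon,\delta)$-DP. If $F(\bZ,b)=0$, it returns the support of $b$ with probability at least $1-d^{-c}/2$.
\end{theorem}

\section{Moment certificates: construction, adaptation, and recovery guarantees}\label{sec:upper}

\subsection{A second-moment score}

Map each record to a vector $z_i=(z_{i0},\dots,z_{id})\in[-1,1]^{d+1}$, as specified in Theorem~\ref{thm:known}. Let $\Gamma$ be a public $d\times d$ matrix, and let $\bar\tau=C_0\tau$ for a large constant $C_0$. For a \emph{prefix} $b\in\{-1,0,1\}^{d'}$, $d'\le d$, let $\mathcal C(b,\lambda)$ be the set of symmetric matrices $(M_{jl})_{0\le j,l\le d}$ with
\[
|M_{jl}-n\Gamma_{jl}|\le n\bar\tau\ \ (j,l\ge1),\qquad
|M_{0j}|\le n\bar\tau\ \text{ if }b_j=0,\qquad
b_jM_{0j}\ge n\lambda\ \text{ if }b_j\ne0 .
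\]
We edit the empirical moments by deleting a fraction $u_i$ of record $i$ and inserting a positive semidefinite matrix $\Pi$. The score is the cost of the cheapest edit that fits $b$:
\begin{equation}\label{eq:score}
\begin{gathered}
M(u,\Pi)=\sum_i(1-u_i)z_iz_i^\top+\Pi,\\
F_\lambda(\bZ,b)=\min_{u\in[0,1]^n,\ \Pi\succeq0}\max\Big\{\|u\|_1,\ \max_j\Pi_{jj},\ d\cdot\mathrm{dist}\big(M(u,\Pi),\mathcal C(b,\lambda)\big)\Big\}.
\end{gathered}
\end{equation}
Here $\mathrm{dist}$ is the entrywise maximum distance.

\begin{lemma}[Counting bound]\label{lem:count}
Let $\lambda\ge2\bar\tau$, $k>0$, $r\in[d]$ and $\Lambda=\min\{r,\log(e+n/k)\}$. If
\begin{equation}\label{eq:count}
\lambda>26\,\frac kn\sqrt{\frac\Lambda r}+6\sqrt{\frac{k\bar\tau}n},
\end{equation}
then on every dataset at most $e^{h(r-1)}$ prefixes of each length satisfy $F_\lambda(\bZ,b)\le k$.
\end{lemma}

Two low-score patterns may be far apart, because a few records can be aligned with their difference. The lemma holds because a large family of patterns contains a cube, and a fixed record is nearly orthogonal to a random vertex of that cube. No tail condition on the data has to be certified.

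\subsection{Sparsity adaptation and recovery with known covariance}

For a large constant $C$, set
\[
\lambda_a=C\Big[\tau+\min\big\{\tp(a)\sqrt{\log(e/\epsilon)},\ \eta_a\big\}+\sqrt{\eta_a\tau}\Big].
\]
The procedure is List PTR with $F(\bZ,b)=F_{\lambda_{|b|}}(\bZ,b)$ and $\mathcal A=\{b\ne0:\lambda_{|b|}\le1\}$. Each pattern carries the margin of its own size, so $s$ is not an input. When $\ell<\log d$, we instead threshold the entries $M(0,0)_{0j}$ and apply Saturated PTR \cite{GC}; see Section~\ref{sec:pfknown}.

\begin{proposition}\label{prop:abstract}
This procedure is efficient and $(\epsilon,\delta)$-DP. Suppose that the $z_i$ are independent copies of a vector $z$ with $|\E z_jz_l-\Gamma_{jl}|\le\tau$ for $j,l\ge1$, $|\E z_0z_j|\le\tau$ for $j\in[d]\setminus S$, and $|\E z_0z_j|\ge2\lambda_s$ for $j\in S$. Then it returns $S$ with probability at least $1-d^{-c}$.
\end{proposition}

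\begin{theorem}[Recovery with known covariance]\label{thm:known}
Let $\Sigma\succ0$ be public. In each case below, an efficient $(\epsilon,\delta)$-DP selector that does not know $s$ returns $S$ with probability at least $1-d^{-c}$.
\begin{enumerate}[label=(\roman*),nosep]
\item $X$ and $\varepsilon$ are Gaussian, and $\theta_{\min}\ge\pi\nu\lambda_s$, where $\nu^2=\mathrm{Var}(Y)\max_j(\Sigma^{-1})_{jj}$. Here $z$ consists of the signs of $Y$ and $\Sigma^{-1}X$, and $\nu$ need not be known.
\item $X$ is $\sigma_x$-sub-Gaussian, $\Sigma\succeq c_\Sigma I$, $\|\theta^*\|_2\le R$, and $\theta_{\min}\ge C'\log(nd)\lambda_s$, where $C'$ depends on the public bounds $\sigma_x,c_\Sigma,R,\sigma$. Here $z$ is a clipped and rescaled copy of $(Y,\Sigma^{-1}X)$.
\end{enumerate}
\end{theorem}

For $\Sigma=\sigma_x^2I$ we have $\nu^2=\|\theta^*\|_2^2+\sigma^2/\sigma_x^2$, which is the scale factor of the exponential-time result in \cite{GC}. Since $\sqrt{\eta_s\tau}\le\eta_s+\tau$, the rate \eqref{eq:main} never exceeds the order $\tau+\eta_s$. It is therefore minimax up to constants in the moderate phase, where $\ell\le2\log d$, and whenever $\eta_s\lesssim\tau$. Moreover $\tp(s)^2\gtrsim\eta_s/(n\epsilon)$. Hence all three orders are attained within $\sqrt{\log(e/\epsilon)}$ when $\epsilon\le(n\log d)^{-1/2}$.

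\subsection{Recovery with unknown covariance}

\begin{assumption}\label{ass:reg}
For public constants, $\|X\|_\infty\le B_x$ almost surely, $X$ is $\sigma_x$-sub-Gaussian, $\Sigma\succeq c_\Sigma I$, and $\|\theta^*\|_1\le a_0$. The noise parameter $\sigma$ is public as well.
\end{assumption}

The regular class of \cite[Corollary 2]{GC} satisfies these conditions and imposes incoherence in addition. Without $\Sigma$, second moments no longer constrain the inserted mass sharply. We use moments of order $t$ instead; the score is defined in Section~\ref{sec:pfunknown}.

\begin{theorem}[Recovery with unknown covariance]\label{thm:unknown}
Let $t\ge4$ be a fixed even integer, $n\ge2$ and $0\le\delta\le\epsilon/d$. Define
\[
\lambda_a'=C\Big\{\tau+\sqrt{\log n}\,\big(1+\sqrt a\,\tau^{1/t}\big)\max_{1\le r\le a}\frac{\eta_r^{1-1/t}}{\sqrt r}\Big\},
\]
where $C$ depends on $t$, $c$ and the public constants. There is an efficient $(\epsilon,\delta)$-DP selector, using neither $s$ nor $\Sigma$, that under Assumption~\ref{ass:reg} returns $S$ with probability at least $1-d^{-c}-n^{-c}$ whenever $\theta_{\min}\ge2\lambda_s'$.
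\end{theorem}

No separate sample-size condition is needed. If $n\ge s^t\log d$, then $\sqrt s\,\tau^{1/t}\le1$, and so $\lambda_s'\lesssim\tau+(n\epsilon)^{1/t}\sqrt{\log n}\,\tp(s)$. For $s=n^{o(1)}$, all three orders are thus attained within any fixed power of $n$. In the moderate phase and under incoherence, Saturated LASSO can be sharper, and one may choose between the two procedures from public parameters.

\section{The cost of efficiency for private support recovery}\label{sec:lower}

\subsection{Computational lower bound}

We use two standard conjectures; see \cite[Section 2]{BB}. Each asserts, for every fixed $\xi\in(0,1/2)$, that no randomized polynomial-time test for the stated problem has total error probability at most $1/2$ for all large sizes.
\begin{description}[nosep]
\item[PC.] Distinguish $G(N,1/2)$ from the same graph with a uniformly planted clique of size $\asymp N^{1/2-\xi}$.
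\item[BPC.] For $n\le D\le n^{O(1)}$, distinguish a uniform $n\times D$ binary matrix from one with a uniformly planted all-ones block of $\asymp n^{1/2-\xi}$ rows and $\asymp D^{1/3}$ columns.
\end{description}
In this section, all parameters are polynomial-time computable functions of $n$, with $\sigma$ fixed and $\max\{2n,s^3\}\le d\le n^{O(1)}$.

\begin{theorem}[Computational lower bound]\label{thm:hard}
Let $m=\lfloor\min\{s,\ell\}\rfloor\to\infty$ and $\sqrt n\le m/\epsilon\le n$. Suppose that, for a fixed $\xi\in(0,1/4)$,
\begin{equation}\label{eq:hard}
\theta_{\min}\le\sigma\,n^{-\xi}\,\frac{\sqrt{m/\epsilon}}{n^{3/4}} .
\end{equation}
Assume BPC; if $m\le n^{1/2-\xi}/2$, PC suffices. Consider models with $N(0,\sigma^2)$ noise, arbitrary support of size $s$, and all nonzero coefficients equal to $\theta_{\min}$. No efficient $(\epsilon,\delta)$-DP selector returns $S$ with probability at least $2/3$, for all large $n$, uniformly over any one of the following families.
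\begin{enumerate}[label=(\alph*),nosep]
\item Independent standard Gaussian design, provided $m^{3/2}\le n\epsilon$.
\item Independent Rademacher design, provided $m^{3/2}\le n\epsilon$.
\item Gaussian designs with $\Sigma^{-1}=I-(\theta_{\min}/\sigma)^2\one_J\one_J^\top$, where $J\subset S$ and $|J|=m$, provided $m\theta_{\min}^2\le\sigma^2/2$.
\end{enumerate}
\end{theorem}

Family (a) lies in the Gaussian model of \cite{GC} and family (b) in its regular class, whenever these classes are nonempty. The condition $m^{3/2}\le n\epsilon$ follows from the sample-size condition of Saturated LASSO.

The reduction hides at least $m$ decoy variables. They behave like active variables on all but $k\asymp m/\epsilon$ records, and those records cancel their apparent effect. Privacy limits the evidence a selector can draw from $k$ records to a factor $e^{\epsilon k}$, which is too little to single out $S$ among $2^m$ candidates. An efficient selector cannot notice the decoys, so it must fail on ordinary data too.

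\subsection{The computational phase transition}

\begin{corollary}[Threshold for efficient selectors]\label{cor:phase}
Consider the model $X\sim N(0,I)$, $\varepsilon\sim N(0,\sigma^2)$, $\|\theta^*\|_2\le R$, with $R$ fixed and $\sqrt s\,\theta_{\min}\le R$. Let $\min\{s,\ell\}=n^{p+o(1)}$ and $\epsilon=n^{-q+o(1)}$, where $p>0$, $q\ge0$ and $3p/2+q<1$. Put
\[
\psi=\max\Big\{-\frac12,\ \ \frac p2+q-1,\ \ \frac{p+q}2-\frac34\Big\}.
\]
For every fixed $\xi>0$, an efficient $(\epsilon,\delta)$-DP selector succeeds with probability tending to one if $\theta_{\min}\ge n^{\psi+\xi}$. Under BPC, none succeeds with probability $2/3$ if $\theta_{\min}\le n^{\psi-\xi}$.
\end{corollary}

The maximum of the first two entries is the minimax exponent of \cite{GC}. The third entry is strictly largest exactly when $1/2-p<q<1/2$.

\begin{remark}[A sample-size threshold]
Take fixed $\epsilon$, $\delta=0$, $\sigma=1$, $\theta_{\min}^2=1/(2s)$ and $s/\epsilon\le n\le s^2$ in family (c). Under BPC, efficient recovery is impossible for $n\le s^{4/3-\xi}$. Conversely, let $z$ consist of the signs of $Y$ and $X$, and let $\Gamma=I$. The correlations between covariates are at most $1/s\le\tau$, and $\mathrm{Cov}(X_j,Y)$ vanishes off $S$ and is at least $\theta_{\min}$ on $S$. Proposition~\ref{prop:abstract} then gives efficient recovery for $n\gtrsim s^{4/3}\log d$.
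\end{remark}

\section{Discussion}\label{sec:disc}

For known covariance, the signal strength needed by efficient private selectors is now determined up to $n^{o(1)}$ in the range of Corollary~\ref{cor:phase}, conditionally on planted clique hardness. Three questions remain. For unknown covariance, Theorems~\ref{thm:unknown} and~\ref{thm:hard} do not match in general, and we do not know the exact exponent. We also do not know whether the factor $\sqrt{\log(e/\epsilon)}$ in \eqref{eq:main} can be removed. Finally, our running times are polynomial in expectation over the internal randomness and are not treated as part of the output. A procedure with the same rate and a deterministic polynomial time bound would be of interest.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\section*{Supplementary material}

\section{Proof of Theorem~\ref{thm:list}}

\paragraph{Lists.} By Definition~\ref{def:cert}(i), $\mathcal L_k(\bZ)\subset\mathcal L_{k+1}(\bZ')$ whenever $D_H(\bZ,\bZ')\le1$, and members of $\mathcal L_k$ have $F\le2k+1$. Since $\ell\ge\log d$, we have $K_0\lesssim\log d/\epsilon\le n\eta_1$ and $K\lesssim\ell/\epsilon$. For large $C_1$, property (ii) gives $|\mathcal L_k|\le1$ for $k\le K_0$.

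Fix $k\le K$ and a size $a$. If $h(a)\le\epsilon k/16$, enumerate all patterns of size $a$; there are at most $e^{h(a)}$. Otherwise let $r\le a$ be the least positive integer with $h(r)>\epsilon k/16$. Then $2k+1\lesssim\min\{h(r),\ell\}/\epsilon$, so $2k+1\le k_r$. Property (iii) yields at most $e^{h(r-1)}\le e^{\epsilon k/16}$ candidates.

Evaluating $\widetilde F$ on the candidates of all sizes computes $\mathcal L_k$ in time $\mathrm{poly}(n,d)\,e^{\epsilon k/16}$. As $d\le e^{\epsilon K_0/16}$, we also get $|\mathcal L_k|\le e^{\epsilon k/8}$ for all $k\le K$. In particular the selection step is well defined.

\paragraph{Running time.} A round has expected cost at most
\[
\mathrm{poly}(n,d)\sum_{k\ge0}(1-e^{-\epsilon/4})e^{-\epsilon k/8}\le2\,\mathrm{poly}(n,d).
\]
The expected number of rounds is at most $2/\alpha$, so Wald's identity gives efficiency.

\paragraph{Privacy.} The selected element of $\mathcal A\cup\{\perp\}$ has law proportional to
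\[
W_\bZ(\perp)=\alpha,\qquad W_\bZ(b)=(1-e^{-\epsilon/4})\sum_{k=0}^Ke^{-\epsilon k/2}\,\mathbb I\{b\in\mathcal L_k(\bZ)\}.
\]
For neighbors $\bZ,\bZ'$ and any set $E$, shifting $k$ by one gives
\[
W_\bZ(E)\le e^{\epsilon/2}W_{\bZ'}(E)+\Delta,\qquad\Delta=(\epsilon/4)e^{-3\epsilon K/8}\le\alpha\delta/4 .
\]
The term $\Delta$ accounts for level $K$ and vanishes if $\delta=0$. The total masses $w,w'$ are at least $\alpha$ and satisfy $w'\le e^{\epsilon/2}w+\Delta$. Hence
\[
\frac{W_\bZ(E)}w\le e^\epsilon\frac{W_{\bZ'}(E)}{w'}+\frac{(1+e^{\epsilon/2})\Delta}\alpha\le e^\epsilon\frac{W_{\bZ'}(E)}{w'}+\delta .
\]

\paragraph{Accuracy.} If $F(\bZ,b)=0$, then $b$ lies in every list, so $W_\bZ(b)\ge1/3$. Other patterns occur only at levels $k>K_0$. Their total weight is at most $\sum_{k>K_0}(1-e^{-\epsilon/4})e^{-3\epsilon k/8}\le\alpha$. The failure probability is therefore at most $6\alpha$. \qed

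\section{Proof of Lemma~\ref{lem:count}}

Encode a prefix $b$ as the set $\{(j,b_j):b_j\ne0\}\subset[d]\times\{\pm1\}$. By the Sauer--Shelah lemma \cite{Sa}, a family of more than $\sum_{i<r}\binom{2d}i$ subsets of a $2d$-element set shatters some set of size $r$. Suppose the conclusion fails, so that such a set exists. It cannot contain both $(j,1)$ and $(j,-1)$. Write it as $\{(j,\omega_j):j\in J\}$ with $|J|=r$.

For each $v\in\{\pm1\}^J$, choose a prefix $b$ of score at most $k$ such that, for $j\in J$, $b_j=\omega_j$ exactly when $v_j=\omega_j$. Let $(u^v,\Pi^v)$ attain its score, and put $M^v=M(u^v,\Pi^v)$ and $M=M(0,0)$. Extend $v$ by zeros and let it be uniformly distributed.

Since $\bar\tau\le\lambda/2$, the number $\omega_jM^v_{0j}$ is at least $n\lambda-k/d$ if $v_j=\omega_j$, and at most $n\lambda/2+k/d$ otherwise. Thus $v_j(M^v_{0j}-3n\lambda\omega_j/4)\ge n\lambda/4-k/d$. Summing over $J$ and using $\E v=0$ gives
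\begin{equation}\label{eq:low}
\E\sum_{j\in J}v_j(M^v_{0j}-M_{0j})\ge rn\lambda/4-k .
\end{equation}
Let $V=\E\sum_iu_i^v\ip{z_i}v^2$. We have $M^v-M=\Pi^v-\sum_iu^v_iz_iz_i^\top$, with $\|u^v\|_1\le k$ and $\Pi_{00}^v\le k$. By the Cauchy--Schwarz and Jensen inequalities, the left side of \eqref{eq:low} is at most
\begin{equation}\label{eq:up}
\sqrt{kV}+\sqrt{k\,\E\,v^\top\Pi^vv}.
\end{equation}

To bound $V$, note that $\PP(\ip{z_i}v^2>x)\le2e^{-x/(2r)}$ by Hoeffding's inequality. With $x=2r\log(e+n/k)$,
\[
V\le kx+\sum_i\E\big(\ip{z_i}v^2-x\big)_+\le kx+4nre^{-x/(2r)}\le6kr\log(e+n/k).
\]
Also $V\le kr^2$. Hence $V\le6kr\Lambda$.

Next, fix one of the matrices $M^v$ and call it $M^*$. On $J\times J$, every $M^v$ is within $2n\bar\tau+2k/d$ of $M^*$ entrywise. Because $M^*$ does not depend on $v$,
\[
\E\,v^\top(M^*-M)v=\sum_{j\in J}(M^*-M)_{jj}\le rk .
\]
It follows that
\[
\E\,v^\top\Pi^vv=\E\,v^\top(M^v-M)v+V\le2n\bar\tau r^2+3kr+V .
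\]
Combining this with \eqref{eq:low} and \eqref{eq:up} yields $rn\lambda/4\le(4+\sqrt6)\,k\sqrt{r\Lambda}+r\sqrt{2kn\bar\tau}$. This contradicts \eqref{eq:count}. \qed

\section{Proofs of Proposition~\ref{prop:abstract} and Theorem~\ref{thm:known}}\label{sec:pfknown}

\begin{proof}[Proof of Proposition~\ref{prop:abstract}]
First let $\ell\ge\log d$. We verify Definition~\ref{def:cert}.

(i) If record $i$ is replaced, set $u_i$ to one and add the old $(1-u_i)z_iz_i^\top$ to $\Pi$. This preserves $M(u,\Pi)$ and raises the cost by at most one. The objective in \eqref{eq:score} is convex and Lipschitz. Its value at $(0,0)$ is polynomially bounded, so the trace of $\Pi$ may be restricted to a polynomial range. The ellipsoid method \cite{GLS} computes the minimum to within $1/2$ in polynomial time.

For (ii) and (iii), we check \eqref{eq:count} with $\lambda=\lambda_a$, $r\le a$ and $k=k_r+1$. Put $x=k/n\lesssim\eta_r$. The second term of \eqref{eq:count} is $O(\sqrt{\eta_a\tau})$. The first is $O(\eta_a)$, because $\Lambda\le r$. If $x\ge\epsilon^2$, then $\Lambda\lesssim\log(e/\epsilon)$, so the first term is also $O(\tp(a)\sqrt{\log(e/\epsilon)})$. If $x<\epsilon^2$, we use $x/r\lesssim\tau^2/\epsilon$ to get
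\[
x\sqrt{\Lambda/r}\le\sqrt{x/r}\,\sqrt{x\log(e+1/x)}\lesssim\tau\sqrt{\epsilon\log(e+\epsilon^{-2})}\lesssim\tau .
\]
Thus \eqref{eq:count} holds once $C$ is large.

(ii) The margins $\lambda_a$ are nondecreasing, so $F\ge F_{\lambda_1}$. Apply Lemma~\ref{lem:count} with $a=r=1$.

(iii) Grow prefixes one coordinate at a time, keeping those whose computed value of $F_{\lambda_a}$ is at most $k_r+1/2$. By the lemma, at most $e^{h(r-1)}$ are kept at each length. Truncating a pattern cannot raise its score, so no pattern with $F_{\lambda_a}\le k_r$ is lost.

By Hoeffding's inequality, with probability at least $1-d^{-c}/2$ every entry of $M(0,0)/n$ is within $(C_0-1)\tau$ of its mean. On this event, the pattern with support $S$ and signs $\sign(\E z_0z_j)$ has score zero. Theorem~\ref{thm:list} completes this case.

Now let $\ell<\log d$. All the $\lambda_a$ equal one number $\lambda\ge C\ell/(n\epsilon)$. With $M=M(0,0)$, set
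\[
\widehat S=\{j\ge1:|M_{0j}|>3n\lambda/4\},\qquad
\gamma=\Big(\tfrac12\min_{j\ge1}\big||M_{0j}|-3n\lambda/4\big|-1\Big)_+ .
\]
The score $\gamma$ is $1$-Lipschitz, and $\gamma>0$ implies that $\widehat S$ is the same on all neighbors. For such a pair, Saturated PTR is $(\epsilon,\delta)$-DP and releases $\widehat S$ with certainty when $\gamma\ge4\ell/\epsilon$ \cite[Theorem 1 and Proposition 1]{GC}. On the event above, $\widehat S=S$ and $\gamma\ge n\lambda/8-1\ge4\ell/\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
The vector $\widetilde X=\Sigma^{-1}X$ has the public covariance $\Sigma^{-1}$, and $\E\,Y\widetilde X=\theta^*$.

(i) The signs of a centered Gaussian pair with correlation $\rho$ have expected product $(2/\pi)\arcsin\rho$. Hence $\Gamma_{jl}=\E z_jz_l$ is public, $\E z_0z_j=0$ off $S$, and $|\E z_0z_j|\ge2\theta_{\min}/(\pi\nu)\ge2\lambda_s$ on $S$.

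(ii) Clip $Y$ and each $\widetilde X_j$ at $B=C''\sqrt{\log(nd)}\ge1$, divide by $B$, and take $\Gamma=\Sigma^{-1}/B^2$. These variables are sub-Gaussian, so for large $C''$ clipping changes each second moment by at most $\tau$. The conditions of Proposition~\ref{prop:abstract} hold when $\theta_{\min}\ge3B^2\lambda_s$.
\end{proof}

\section{Proof of Theorem~\ref{thm:unknown}}\label{sec:pfunknown}

Rescale so that $B_x=1$. Constants implied by $\lesssim$ may depend on $t$, $c$ and the public bounds, but not on $C$. Clip the covariates to $[-1,1]$ and the responses at $B_Y\asymp\sqrt{\log n}$, chosen so that under the model nothing is clipped with probability at least $1-n^{-c}$. Call the results $(x_i,y_i)$, and put $B=B_Y+2a_0+1$. Let $\bar\tau=C_0\tau$ and $\mathcal A=\{b\ne0:|b|\lambda'_{|b|}\le a_0\}$.

\paragraph{The score.} Diakonikolas, Hopkins, Pensia and Tiegel \cite{DHPT} proved that, for a centered $\sigma_x$-sub-Gaussian vector $X$ and even $t$, the polynomial $C_t\|v\|_2^t-\E\ip Xv^t$ is a sum of squares, where $C_t=(C_*\sigma_x\sqrt t)^t$ and $C_*$ is universal. Let $\mathcal T$ be the convex set of symmetric tensors $T$ for which $C_t\|v\|_2^t-\ip T{v^{\otimes t}}$ is a sum of squares.

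A \emph{pseudo-measure} is a linear functional $\pi$ on polynomials in $x\in\mathbb R^d$ of degree at most $t$ that is nonnegative on squares. Let $\|\pi\|$ be its largest absolute value on a monomial. For $u\in[0,1]^n$, put $\mu=n^{-1}\{\sum_i(1-u_i)\delta_{x_i}+\pi\}$. Let $V$ be the larger of the entrywise distances from $\mu[xx^\top]$ to $\{\Sigma':\Sigma'\succeq c_\Sigma I\}$ and from $\mu[x^{\otimes t}]$ to $\mathcal T$. The \emph{design cost} of $(u,\pi)$ is
\[
D(u,\pi)=\max\{\|u\|_1,\ \|\pi\|,\ n^2(V-\bar\tau)\}.
\]
For $b\in\mathcal A$ with support $A$, consider also $\beta\in\mathbb R^d$ and $e\in\mathbb R^n$ subject to
\begin{gather*}
\beta_{A^c}=0,\qquad b_j\beta_j\ge\lambda'_{|b|}\ \ (j\in A),\qquad\|\beta\|_1\le2a_0,\\
|e_i|\le B(1-u_i),\qquad|e_i-(y_i-x_i^\top\beta)|\le Bu_i .
\end{gather*}
With $g=n^{-1}(\sum_ie_ix_i+B\pi[x])$, define
\[
F(\bZ,b)=\min_{u,\pi,\beta,e}\max\big\{D(u,\pi),\ n^2(\|g\|_\infty-\bar\tau),\ n^2\|g_A\|_\infty\big\}.
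\]
The selector is List PTR with this score. We verify Definition~\ref{def:cert} and then show that the true pattern has score zero.

\paragraph{Property (i).} If record $i$ is replaced, add $p_+\delta_{x_i}+p_-\delta_{-x_i}$ to $\pi$, where $p_\pm=(1-u_i\pm e_i/B)/2\ge0$. Then set $u_i=1$ and $e_i=0$. This preserves feasibility, $g$ and the even moments of $\mu$, and raises the cost by at most one.

The program is convex, and its linear constraints have an interior point with all $u_i=1/2$. Its value is polynomially bounded, and hence so are $\|\pi\|$ and the nearest points that define $V$. A Gram matrix of a degree-$t$ sum-of-squares form has trace at most the standard Gaussian mean of that form, so it is bounded too. The ellipsoid method therefore applies \cite{GLS}.

\paragraph{Two inequalities.} Fix $r\le a$ with $a\lambda\le a_0$, where $\lambda=\lambda_a'$, and put $\eta=(k_r+1)/n\lesssim\eta_r$. Let $\zeta>0$ be a constant that tends to zero as $C$ grows. By the definition of $\lambda$,
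\[
\tau\le\zeta\lambda,\qquad\varrho:=B\eta^{1-1/t}(1+\sqrt a\,\tau^{1/t})\le\zeta\sqrt r\,\lambda .
\]
Consequently $\eta$ and $\tau$ are small, and $B\eta^{1-1/t}\tau^{1/t}\le\zeta\lambda$. Also $\eta^{1-2/t}\tau^{2/t}\le\max\{\tau,\eta^{1-1/t}\tau^{1/t}\}\le\zeta\lambda$.

Write $N(v)=\|v\|_2+\tau^{1/t}\|v\|_1$. If $D(u,\pi)\le n\eta$, then $V\le\bar\tau+\eta/n\le2\bar\tau$, so
\begin{equation}\label{eq:mom}
\mu[\ip xv^2]\ge c_\Sigma\|v\|_2^2-2\bar\tau\|v\|_1^2,\qquad
\sum_i(1-u_i)\ip{x_i}v^t+\pi[\ip xv^t]\lesssim nN(v)^t .
\end{equation}
By Cauchy--Schwarz, the even moments $\pi[\ip xv^{2j}]$ are log-convex in $j$. As $\pi[1]\le n\eta$, we obtain
\begin{equation}\label{eq:pi}
\pi[\ip xv^2]\lesssim n\eta^{1-2/t}N(v)^2,\qquad|\pi[\ip xv]|\lesssim n\eta^{1-1/t}N(v).
\end{equation}

Minimize $D$ to within one. If the value found exceeds $k_r+1$, no pattern has $F\le k_r$ and there is nothing to prove. Otherwise we have $(u^0,\pi^0)$ with $D(u^0,\pi^0)\le n\eta$. Let
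\[
L(\beta)=\frac1{2n}\sum_i(1-u_i^0)(y_i-x_i^\top\beta)^2 .
\]
By \eqref{eq:mom} and \eqref{eq:pi}, for all $v$,
\begin{equation}\label{eq:curv}
v^\top\nabla^2L\,v\ge\tfrac34c_\Sigma\|v\|_2^2-O(\zeta\lambda)\|v\|_1^2 .
\end{equation}
Next, let $(u,\pi,\beta,e)$ witness $F(\bZ,b)\le k_r$ for some $b$ with support $A$. Then
\[
\nabla L(\beta)+g=n^{-1}\Big(\sum_ic_ix_i+B\pi[x]\Big),\qquad c_i=e_i-(1-u_i^0)(y_i-x_i^\top\beta),
\]
and $|c_i|\le B\min\{u_i+u_i^0,\ (1-u_i)+(1-u_i^0)\}$. H\"older's inequality and \eqref{eq:mom} give
\[
\sum_i|c_i\ip{x_i}v|\le\Big(\sum_i|c_i|\Big)^{1-1/t}\Big(\sum_i|c_i|\ip{x_i}v^t\Big)^{1/t}\lesssim Bn\eta^{1-1/t}N(v).
\]
Moreover $\|g\|_\infty\le2\bar\tau$ and $\|g_A\|_\infty\le\eta/n\le\eta^{1-1/t}\tau^{1/t}$. Together with \eqref{eq:pi}, this shows that
\begin{equation}\label{eq:grad}
|\ip{\nabla L(\beta)}v|\lesssim\tau\|v_{A^c}\|_1+B\eta^{1-1/t}N(v).
\end{equation}

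\paragraph{Property (ii).} Take $r=1$. Suppose $b\ne b'$ have scores at most $k_1$, with $|b'|\le|b|=a$. Let $\Delta$ be the difference of their coefficient vectors, and let $j$ be the size of the symmetric difference of their supports $A,A'$. Since $\|\Delta\|_1\le\sqrt{2a}\|\Delta\|_2$ and $a\lambda\le a_0$, inequalities \eqref{eq:curv} and \eqref{eq:grad} give
\[
\|\Delta\|_2\lesssim\tau\sqrt j+\varrho\lesssim\zeta\lambda\sqrt{1+j}.
\]
But either $|A\setminus A'|\ge\max\{1,j/2\}$, or $j=0$ and a sign differs. In both cases $\|\Delta\|_2\ge\lambda\sqrt{\max\{1,j/2\}}$, a contradiction for small $\zeta$.

\paragraph{Property (iii).} We use the minimax concave penalty \cite{Zh}, with a stationary-point argument in the manner of \cite{LW}. Let $\gamma=c_\Sigma/8$, and let $\phi$ be the separable function whose $j$th partial derivative is $\gamma\beta_j$ clipped at $\pm\gamma\lambda$. Run proximal gradient descent on $L-\phi+\gamma\lambda\|\cdot\|_1$ over the ball $\|\beta\|_1\le2a_0$. Each step lowers the objective by a multiple of its squared length, so one of polynomially many steps is short. The optimality condition of that step gives $\widehat\beta$ such that, for all $\beta$ in the ball,
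\[
\ip{\nabla L(\widehat\beta)-\nabla\phi(\widehat\beta)}{\widehat\beta-\beta}+\gamma\lambda(\|\widehat\beta\|_1-\|\beta\|_1)\le\zeta^2\lambda^2 .
\]
Let $\beta$ come from a witness of $F(\bZ,b)\le k_r$ with $|b|=a$, and put $\Delta=\widehat\beta-\beta$. The gradient of $\phi$ is $\gamma$-Lipschitz, $\nabla\phi(\beta)=\gamma\lambda b$, and $\ip b\Delta-\|\widehat\beta\|_1+\|\beta\|_1\le-\|\Delta_{A^c}\|_1$. Hence
\[
\Delta^\top\nabla^2L\,\Delta\le\gamma\|\Delta\|_2^2-\gamma\lambda\|\Delta_{A^c}\|_1+|\ip{\nabla L(\beta)}\Delta|+\zeta^2\lambda^2 .
\]
Insert \eqref{eq:curv} and \eqref{eq:grad}, and use
\[
\|\Delta\|_1^2\le2a\|\Delta\|_2^2+4a_0\|\Delta_{A^c}\|_1,\qquad
B\eta^{1-1/t}N(\Delta)\le\varrho\|\Delta\|_2+\zeta\lambda\|\Delta_{A^c}\|_1 .
\]
For small $\zeta$, the negative term absorbs all the others that contain $\|\Delta_{A^c}\|_1$. What remains is $\|\Delta\|_2^2\lesssim\varrho\|\Delta\|_2+\zeta^2\lambda^2$, and so $\|\Delta\|_2<\sqrt r\,\lambda/2$.

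Thresholding $\widehat\beta$ at $\lambda/2$ thus gives one pattern that differs from every such $b$ in fewer than $r$ coordinates. The patterns within this distance number at most $\sum_{i<r}\binom di2^i\le e^{h(r-1)}$, and we list them.

\paragraph{Accuracy.} Since $2s\lambda_s'\le s\theta_{\min}\le a_0$, the true pattern lies in $\mathcal A$, and $s\tau$ is small. Take $u=0$ and $\pi=0$. Let $\beta$ be the least squares fit on $S$ and $e$ its residual vector, so that $g_S=0$.

By Hoeffding's inequality, the empirical moments of orders $2$ and $t$ are entrywise within $\bar\tau$ of their means, except with probability $d^{-c}/4$. Then $V\le\bar\tau$, and the empirical covariance on $S$ is at least $c_\Sigma I/2$. Given such a design, each $\beta_j-\theta_j^*$ and each $g_j$ is a linear form in the noise with sub-Gaussian parameter $O(n^{-1/2})$. All of them are at most $\bar\tau$ in absolute value, except with probability $d^{-c}/4$.

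On these events, and if nothing is clipped, the chosen point is feasible with cost zero. Theorem~\ref{thm:list} completes the proof. \qed

\section{Proofs of Theorem~\ref{thm:hard} and Corollary~\ref{cor:phase}}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $\sigma=1$, and write $\theta=\theta_{\min}$, $\kappa=\lceil n^{1/2-\xi}\rceil$ and $k=\lfloor m/(16\epsilon)\rfloor$. Suppose a selector $\mathcal M$ as in the theorem exists. We build a test whose input is an $n\times D$ binary matrix, $D\le d-s$. The matrix is either uniform or has a planted block $R\times U$ with
\[
|R|=(1+\omega)\kappa,\qquad\omega^2\le\kappa^{-1}\log n,\qquad|U|\ge m .
\]
BPC supplies such an instance with $D=d-s$, $\omega=0$ and $|U|=\lceil d^{1/3}\rceil$. For PC, take an off-diagonal $n\times n$ block of a graph with $2n$ vertices and clique size $2\kappa$. The conditions then hold with probability $1-o(1)$, by Chebyshev's inequality. The test aborts on the exceptional events named below, which have probability $o(1)$.

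\emph{Step 1: Gaussian entries.} Let $\mu=c_0/\sqrt{\log n}$, and let $\varphi_\mu$ be the $N(\mu,1)$ density. Replace each one by a draw from $\varphi_\mu$, and each zero by a draw from the density proportional to $(2\varphi_0-\varphi_\mu)_+$. A uniform bit is mapped to within total variation distance
\[
\int(\varphi_\mu-2\varphi_0)_+\le\PP\{N(\mu,1)>\mu^{-1}\log2\}\le(nd)^{-2}
\]
of $N(0,1)$, if $c_0$ is small. Up to $o(1)$ in total variation, we obtain a matrix $G$ with independent unit-variance Gaussian entries. Its mean is $0$ or $\mu\one_R\one_U^\top$.

\emph{Step 2: spreading and centering.} Draw an $n\times n$ matrix $A$ of independent Bernoulli$(p_0)$ entries, where $p_0=k/(4n\kappa)$. Note that $np_0\gtrsim n^\xi$. The matrix Bernstein inequality \cite{Tr} gives
\[
\PP(\|A-p_0\one\one^\top\|\ge x)\le2n\exp\{-x^2/(2np_0+2x/3)\}.
\]
So $\Xi=(p_0\one\one^\top-A)/(C\sqrt{np_0\log n})$ has operator norm at most one with probability $1-o(1)$. Put
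\[
H=\Xi G+(I-\Xi\Xi^\top)^{1/2}G',
\]
where $G'$ is a fresh standard Gaussian matrix. Given $(A,R,U)$, the entries of $H$ are independent unit-variance Gaussians, with mean $0$ or $\mu\,\Xi\one_R\one_U^\top$.

In the planted case, let $T$ be the set of rows $i$ with $A_{ij}=1$ for some $j\in R$. It is dominated by a binomial variable of mean at most $k/2$, so $|T|\le k$ with probability $1-o(1)$. For $i\notin T$ and $j\in U$,
\[
\E H_{ij}=(1+\omega)\rho,\qquad\rho:=\frac{\mu p_0\kappa}{C\sqrt{np_0\log n}}\asymp\frac{\sqrt{k\kappa}}{n\log n}.
\]

\emph{Step 3: a regression sample.} Let $Q_0$ be the Rademacher law in family (b) and the standard Gaussian law otherwise. Let $Q_w(dx)\propto e^{wx}Q_0(dx)$. Choose $J\subset S$ with $|J|=m$ and $|S|=s$. Draw the columns in $S$ and the noise from the model, and set
\[
y_i=\theta\sum_{j\in J}x_{ij}+\varepsilon_i,\qquad Y_i=y_i+\theta\sum_{j\in S\setminus J}x_{ij},\qquad w_i=\theta y_i .
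\]
In families (a) and (b), condition \eqref{eq:hard} and $m^{3/2}\le n\epsilon$ give
\begin{equation}\label{eq:small}
m^2\theta^4\le nm\theta^4\le n^{-4\xi}.
\end{equation}
In all three families, $\max_i|y_i|\le C\sqrt{\log n}$ with probability $1-o(1)$. By \eqref{eq:hard}, we then have $|w_i|\le\rho/2$ for large $n$.

Create $D$ further columns from $H$, entry by entry.
\begin{itemize}[nosep]
\item For Gaussian designs, let $x_{ij}=a_iH_{ij}+\sqrt{1-a_i^2}\,G_{ij}''$, with $a_i=w_i/\rho$ and fresh standard Gaussians $G''_{ij}$.
\item For the Rademacher design, draw a sign $x_{ij}$ with mean $a_i\,\sign(H_{ij})$, where $a_i=\tanh(w_i)/(2\Phi(\rho)-1)\in[-1,1]$.
\end{itemize}
Both rules map $N(0,1)$ to $Q_0$ and $N(\rho,1)$ to $Q_{w_i}$. They map $N((1+\omega)\rho,1)$ to some $Q_{w_i'}$ with $|w_i'-w_i|\le2|\omega w_i|\le|\omega|\rho$. For the second rule, this follows from the concavity of $2\Phi-1$ on $[0,\infty)$.

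Fill any remaining columns from $Q_0$ and permute all $d$ columns uniformly at random. Call the dataset $\bW$, and keep the name $S$ for the permuted support. Run $\mathcal M(\bW)$ for twelve times its expected time bound. Declare ``uniform'' exactly when it returns $S$.

\emph{Step 4: the uniform case.} The columns made from $H$ have independent $Q_0$ entries, whatever the values $y_i$. Up to $o(1)$ in total variation, $\bW$ is therefore a sample from the model with support $S$. The test errs with probability at most $1/3+1/12+o(1)$.

\emph{Step 5: the planted case.} Condition on $R,U,A$, the $y_i$ and the columns in $S\setminus J$, outside the exceptional events. Let $\bW^0$ be $\bW$ with the rows in $T$ set to zero, and let $E=\{\mathcal M(\bW^0)=S\}$. We compare three laws, which differ only in the distribution of the independent vectors $x_{i,J}$, $i\notin T$. Under $\PP$ these have their true conditional law. Under $\PP'$ they follow $Q_{w_i}^{\otimes m}$, and under $\PP''$ they follow $Q_{w_i'}^{\otimes m}$.

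Under $\PP''$, the columns of $\bW^0$ in $J\cup U$ are independent and identically distributed. Given the permuted data and the permuted sets $S\setminus J$ and $J\cup U$, the position of $J$ is uniform among the $m$-subsets of $J\cup U$. Hence $\PP''(E)\le\binom{2m}m^{-1}\le2^{-m}$.

The cumulant function of $Q_0$ has second derivative at most one, so $1+\chi^2(Q_w\|Q_{w'})\le e^{(w-w')^2}$. Since $k\le n$,
\[
\log\{1+\chi^2(\PP'\|\PP'')\}\le nm\omega^2\rho^2\lesssim m/\log n .
\]

In family (c), Bayes' rule gives $\PP=\PP'$. In families (a) and (b), it shows that the law of $x_{i,J}$ given $y_i$ has density proportional to $e^{-V}$ with respect to $Q_{w_i}^{\otimes m}$, where $V=\theta^2(\sum_{j\in J}x_{ij})^2/2$. Under $Q_{w_i}^{\otimes m}$, the sum has mean at most $m|w_i|$ in absolute value and fourth central moment $O(m^2)$. By \eqref{eq:small}, $mw_i^2\le1$ for large $n$, and so $\E V^2\lesssim m^2\theta^4=o(1)$. The $\chi^2$ divergence for one row is
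\[
\frac{\mathrm{Var}(e^{-V})}{(\E e^{-V})^2}\le e^{2\E V}\,\E V^2\lesssim m^2\theta^4 .
\]
Using \eqref{eq:small} again, $\log\{1+\chi^2(\PP\|\PP')\}\lesssim nm^2\theta^4=o(m)$.

Two applications of the Cauchy--Schwarz inequality now give, for large $n$,
\[
\PP(E)\le e^{o(m)}\PP''(E)^{1/4}\le e^{-m/8}.
\]
Finally, $D_H(\bW,\bW^0)\le k$. By group privacy and $m\le\ell$,
\[
\PP(\mathcal M(\bW)=S)\le e^{\epsilon k}\{\PP(E)+\delta/\epsilon\}\le e^{m/16}(e^{-m/8}+e^{-m})\to0 .
\]
The total error of the test is at most $5/12+o(1)$, which contradicts the conjecture.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phase}]
The three terms of \eqref{eq:main} have exponents $-1/2$, $p/2+q-1$ and $(p+q)/2-3/4$. Theorem~\ref{thm:known}(i) thus gives the upper bound. If the third exponent is strictly largest, then $1/2<p+q<1$, and Theorem~\ref{thm:hard}(a) gives the lower bound.

The other two cases are the information-theoretic bounds of \cite{GC}; we recall the arguments in this model. If $\theta_{\min}\le n^{-1/2-\xi}$, two supports that differ by one swap give samples with Kullback--Leibler divergence $n\theta_{\min}^2/\sigma^2\to0$.

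If $\theta_{\min}\le n^{p/2+q-1-\xi}$, take $m$ and $k$ as above. Fix $s-m$ active coordinates, and let the other $m$ range over the $m$-subsets of a set of size $2m$. Each of these laws is within total variation distance $\sqrt m\,\theta_{\min}/\sigma$, per record, of the law with only the fixed coordinates active. Since $n\sqrt m\,\theta_{\min}=o(k)$, the samples can be coupled to differ in at most $k$ records with probability $1-o(1)$. By group privacy, the average success probability is at most $e^{m/16}(2^{-m}+e^{-m})+o(1)$, which tends to zero.
\end{proof}

\end{document}
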